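# A short proof of the global existence of piston-driven shock waves in 2-D and 3-D potential flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Witt and Yin showed that the shock driven into a static polytropic gas by a fast, nearly spherical piston starting from a point exists for all time, and they studied its convergence to the self-similar shock. We give a short proof that treats both dimensions, and the local and global problems, together. In a suitable logarithmic time, the linearized problem is exactly a damped wave equation with an absorbing boundary condition. One multiplier and one iteration then suffice, for every shock strength and every $\gamma>1$. Convergence requires the perturbation of the piston to decay, a condition missing from the original hypothesis. We show that this condition is necessary and sufficient, and we reach the rate $(1+t)^{-1}$.

**Contents**

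§1. Introduction

§2. The self-similar background solution

§3. Reformulation of problem (1.1)–(1.4) in a fixed cylinder

§4. Weighted energy estimates and linear solvability

§5. Proof of Theorem 1.1

References

## §1. Introduction

A sphere expanding at constant speed into a gas at rest drives a self-similar shock. This flow was computed by Taylor [15] and constructed for potential flow by S. Chen [5]. Radially symmetric piston problems for the Euler and Navier–Stokes–Fourier equations are studied in [3], [10], [17]. Without symmetry, shock fronts in potential flow were constructed locally by Majda and Thomann [13], and globally in certain special settings by Godin [9]. The global problem for a nonsymmetric piston starting from a point was solved by Li, Witt and Yin [11]. We know of no other proof of their theorem, and our purpose is to give a simpler one.

Let $n=2,3$. The pressure is $P=A\rho^\gamma$ with $A>0$ and $\gamma>1$, the sound speed is $c=\sqrt{P'(\rho)}$, and the enthalpy is $h(\rho)=c^2/(\gamma-1)$. The gas at rest has density $\rho_0$ and potential $0$. Behind the shock, Bernoulli's law gives the density in terms of the potential $\Phi$:
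$$H=h^{-1}\Big(h(\rho_0)-\partial_t\Phi-\tfrac12|\nabla_x\Phi|^2\Big).$$
Write $x=r\omega$ with $\omega\in\mathbb S^{n-1}$. The piston $\Sigma:\ r=\sigma(t,\omega)$ is given. The shock $\Gamma:\ r=\zeta(t,\omega)$, with $\zeta(0,\omega)=0$, is unknown. The problem is
$$\partial_tH+\operatorname{div}_x(H\nabla_x\Phi)=0\quad\text{for } t>0,\ \sigma<r<\zeta,\tag{1.1}$$
$$\partial_r\Phi-r^{-2}\nabla_\omega\sigma\cdot\nabla_\omega\Phi=\partial_t\sigma\quad\text{on }\Sigma,\tag{1.2}$$
$$H\partial_r\Phi-(H-\rho_0)\partial_t\zeta-r^{-2}H\,\nabla_\omega\zeta\cdot\nabla_\omega\Phi=0\quad\text{on }\Gamma,\tag{1.3}$$
$$\Phi=0,\qquad H>\rho_0\quad\text{on }\Gamma.\tag{1.4}$$
This is problem (1.6)–(1.10) of [11].

For every shock strength, Lemma 2.1 provides a background solution $\hat\Phi=t\hat\phi(r/t)$ with $\sigma=b_0t$ and $\zeta=s_0t$, extended slightly beyond both cones. Every sufficiently large $b_0$ arises in this way. We measure the distance from the background by
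$$\mathcal R(t)=\sup_{\sigma\le r\le\zeta}|\nabla_{t,x}(\Phi-\hat\Phi)|+\sup_\omega|\zeta/t-s_0|.$$
Let $Z^l$ denote any product of $l$ rotation fields $x_i\partial_j-x_j\partial_i$.

**Theorem 1.1.** *Let $n=2,3$ and $\gamma>1$, and fix a background solution. Let $\sigma=tb(t,\omega)$, where $b\in C^\infty([0,\infty)\times\mathbb S^{n-1})$ and*
$$|\partial_t^jZ^l(b-b_0)|\le C_{jl}\,\varepsilon\,(1+t)^{-j},\qquad j,l\ge0.\tag{1.5}$$
*There are $\varepsilon_0,C>0$, depending only on the background and on finitely many $C_{jl}$, such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(i) Problem (1.1)–(1.4) has a global solution with $\mathcal R(t)\le C\varepsilon$. The functions $\zeta/t$ and $\Phi/t$ are $C^\infty$ in $(t,\omega)$ and $(t,x/t)$ up to $t=0$. The solution is unique among those for which $\zeta/t-s_0$ and $(\Phi-\hat\Phi)/t$ have sufficiently small $C^2$ norms in the variables $(\log t,\omega)$ and $(\log t,x/t)$.*

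*(ii) If $0<m\le1$ and (1.5) holds with $(1+t)^{-j-m}$ in place of $(1+t)^{-j}$, then $\mathcal R(t)\le C\varepsilon(1+t)^{-m}$.*

*(iii) Assume only (1.5), and let $0<m\le1$. Then $\mathcal R(t)=O(t^{-m_0})$ as $t\to\infty$ for every $m_0<m$ if and only if $\sup_\omega|b-b_0|=O(t^{-m_0})$ for every $m_0<m$.*

**Remark 1.1.** Theorem 1.1 of [11] assumes (1.5), $1<\gamma<3$ and large $b_0$. Its existence assertion is contained in (i). It also asserts decay with all exponents
$$m_0<\tfrac54-\tfrac14\sqrt{\tfrac{\gamma+1}2}\quad(n=2),\qquad m_0<\tfrac32-\tfrac14\sqrt{\tfrac{\gamma+7}2}\quad(n=3).$$
Both bounds are less than $1$. Under (1.5) alone this assertion is false, as the piston $b\equiv b_0+\varepsilon$ shows. The argument in [11] in fact uses $b-b_0=O(\varepsilon/t)$, with corresponding bounds on derivatives, when it estimates $E$ in the proof of Lemma B.1. Under that hypothesis, (ii) gives the better rate $(1+t)^{-1}$. By (iii), the rates of [11] hold for every piston satisfying (1.5) for which they can hold at all.

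**Remark 1.2.** We do not need $b_0$ to be large, nor $\gamma<3$. The constants are not claimed to be uniform in the shock strength.

We now describe the proof. In [11], a local solution is first constructed with the help of a pseudo-differential trace estimate for inhomogeneous Neumann data. It is then continued by means of expansions in $1/b_0$, multipliers tuned to each dimension, an improved Hardy inequality and modified Klainerman fields. Three observations make these tools unnecessary.

First, the scaling field $t\partial_t+r\partial_r$ is timelike between the piston and the shock. Choose a logarithmic time $\tau$ whose level sets are acoustically orthogonal to it. The linearized equation and shock condition are then exactly
$$a(\partial_\tau+1)(\partial_\tau+n)w=\operatorname{div}(\mathcal A\nabla w),\qquad \omega\cdot\mathcal A\nabla w+\alpha(\partial_\tau+n)w=0,$$
with $a,\mathcal A,\alpha$ positive and independent of $\tau$. The inequality $\alpha>0$ is the entropy condition.

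Second, we use normal coordinates at the piston. The slip condition becomes a fixed homogeneous Neumann condition. It is conormal for every iterate and commutes with $\partial_\tau$ and the rotations.

Third, the tip $t=0$ is at $\tau=-\infty$. Because of the damping, the problem can be solved on the whole $\tau$-axis at once, with no continuation argument.

Several ingredients come from earlier work. Fixing the shock by a hodograph transformation follows [13]. Versions that also fix a wall appear in [4], [6], [11], and the one in [6] is designed to keep the wall condition simple. Our normalization of the unknown is that of Alinhac's good unknown [2]. The change of time is the self-similar analogue of the one that makes a radial acoustic metric static, as in Unruh [16]. Transversal multipliers for oblique boundary conditions are used in [7], [13]. Solving a damped quasilinear wave equation without initial data is familiar from periodic problems [14]. The formal expansion at the tip is taken from [4], [11]; here it serves only to obtain $C^\infty$ regularity. No result on shock stability or on hyperbolic mixed problems is quoted in the proof.

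The background is constructed in §2, and the problem is transformed and linearized in §3. The linear theory occupies §4, and Theorem 1.1 is proved in §5. We use the following conventions.

- $C$ denotes a constant with the dependence stated in Theorem 1.1.
- From §3 on, $\partial_0=\partial_\tau$, $\partial_i=\partial_{y_i}$ and $\nabla=\nabla_y$. Repeated indices run from $0$ to $n$ unless otherwise indicated, and $\omega_0=0$.
- $D^kw$ is the list of all $(\tau,y)$-derivatives of $w$ of order at most $k$, including $w$ itself, and $D=D^1$.

## §2. The self-similar background solution

For $\hat\Phi=t\hat\phi(s)$ with $s=r/t$, put $u=\hat\phi'$ and $q=s-u$. Let $\rho(s)$ and $c(s)$ be the density and the sound speed. The following shooting argument is classical (compare [5]).

**Lemma 2.1.** *For every $\rho_+>\rho_0$ there are $0<b_0<s_0$ and a solution $\hat\Phi$ of (1.1)–(1.4) with $\sigma=b_0t$, $\zeta=s_0t$ and $\rho(s_0)=\rho_+$. It extends as a smooth solution of (1.1) to a neighborhood of $[b_0,s_0]$. Moreover,*
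$$u>0,\quad 0\le q<c,\quad q'>1\quad\text{on }[b_0,s_0],\qquad q(b_0)=0,\tag{2.1}$$
$$(s^{n-1}\rho q)'=ns^{n-1}\rho,\qquad \rho_+q(s_0)=\rho_0s_0.\tag{2.2}$$
*Every sufficiently large $b_0$ is obtained from some $\rho_+$.*

**Proof.** Equations (1.1) and (1.3) reduce to (2.2), and (1.2) reduces to $q(b_0)=0$. Bernoulli's law reads $h(\rho)=h(\rho_0)-\hat\phi+\frac12(s^2-q^2)$. Thus we must solve
$$h(\rho)'=qu',\qquad u'=-\frac{(n-1)c^2u}{s(c^2-q^2)}.\tag{2.3}$$
The conditions $\hat\phi(s_0)=0$ and $\rho_+q(s_0)=\rho_0s_0$ give
$$s_0=p\rho_+,\qquad q(s_0)=p\rho_0,\qquad p^2=2\,\frac{h(\rho_+)-h(\rho_0)}{\rho_+^2-\rho_0^2}.$$
By Cauchy's mean value theorem, $p=c(\bar\rho)/\bar\rho$ for some density $\bar\rho\in(\rho_0,\rho_+)$. Hence $0<q<c$ and $u>0$ at $s_0$.

Solve (2.3) for decreasing $s$. While $q>0$, both $u$ and $\rho$ increase and $q'>1$, so $c-q$ increases. Also $u(s_0)\le u<s\le s_0$ and $h(\rho)\le h(\rho_+)+s_0^2$. The solution therefore stays regular until $q$ vanishes, at some $b_0\in(u(s_0),s_0)$. This zero is simple, so $b_0$ depends continuously on $\rho_+$. Finally, $b_0>u(s_0)=p(\rho_+-\rho_0)\to\infty$ as $\rho_+\to\infty$. ∎

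## §3. Reformulation of problem (1.1)–(1.4) in a fixed cylinder

### §3.1. Parametrization of the graph of the potential

Let $\Omega=\{y\in\mathbb R^n:b_0\le|y|\le s_0\}$, with inner boundary $\Sigma_0$ and outer boundary $\Gamma_0$. Write $y=s\omega$. Define $\kappa(s)>0$ by
$$\frac{\kappa'}{\kappa}=\frac q{c^2-q^2},\qquad \kappa(b_0)=1.\tag{3.1}$$
Note that $\kappa'(b_0)=0$. Fix a smooth function $\chi(s)$ equal to $0$ near $b_0$ and to $1$ near $s_0$.

Regard $b=b(e^\tau,\omega)$ as a function on $\mathbb R\times\Omega$, and put $\beta=D^3(b-b_0)$. By (1.5), $|D^k\beta|\le C_k\varepsilon$ for every $k$. The unit normal and the normal speed of the piston are
$$\nu=\frac{b\omega-\nabla_\omega b}{|b\omega-\nabla_\omega b|},\qquad V=(b+\partial_\tau b)\,\omega\cdot\nu,$$
and (1.2) says that $\nu\cdot\nabla_x\Phi=V$. We describe the graph of $\Phi$ by one function $w(\tau,y)$ on $\mathbb R\times\Omega$:
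$$\begin{cases}
t=e^\tau\kappa,\\[2pt]
x=e^\tau\Big[\kappa y+(1-\chi)\big((b-b_0)\omega+(s-b_0)(\nu-\omega)\big)-\dfrac{\chi w}{u}\,\omega\Big],\\[6pt]
\Phi=e^\tau\Big[\kappa\hat\phi+(1-\chi)\big(w+(s-b_0)(V-b_0)\big)\Big].
\end{cases}\tag{3.2}$$
Here $\kappa,\chi,u,\hat\phi$ are evaluated at $s$. For $\beta=0$ and $w=0$ this is the graph of $\hat\Phi$, with $y=x/t$.

We say that a symmetric $(n+1)\times(n+1)$ matrix function has **property (N)** if $(0,\omega)$ is an eigenvector of it at every point of $\mathbb R\times\Sigma_0$.

**Lemma 3.1.** *Let $w\in C^2$, and let $\varepsilon$ and $\sup|Dw|$ be small. Then (3.2) defines a function $\Phi$ on a region $\{t>0,\ \sigma\le r\le\zeta\}$, condition (1.4) holds, and*
$$\frac\zeta t-s_0=-\frac w{\kappa u}\Big|_{\Gamma_0},\qquad |\nabla_{t,x}(\Phi-\hat\Phi)|\le C(|\beta|+|Dw|).\tag{3.3}$$
*Equations (1.1)–(1.3) are equivalent to a problem*
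$$\begin{cases}
\mathcal F(w):=F^{ij}(y,\beta,Dw)\,\partial_{ij}w+F(y,\beta,Dw)=0&\text{in }\mathbb R\times\Omega,\\
\mathcal G(w):=G(y,Dw)=0&\text{on }\mathbb R\times\Gamma_0,\\
\partial_sw=0&\text{on }\mathbb R\times\Sigma_0,
\end{cases}\tag{3.4}$$
*where $F^{ij}=F^{ji}$, $F$ and $G$ are smooth and $F(y,0,0)=G(y,0)=0$. Whenever $\partial_sw=0$ on $\Sigma_0$, the matrix $F^{ij}(y,\beta,Dw)$ has property (N), whether or not $w$ solves the other two equations.*

**Proof.** For fixed $t$ we have $\tau=\log(t/\kappa(s))$, and the map $y\mapsto x/t$ is $C^1$-close to the identity. It is therefore a diffeomorphism of $\Omega$ onto the region between the images of the two boundary spheres. On $\Sigma_0$ we have $x=tb(t,\omega)\omega$. On $\Gamma_0$ we have $\Phi=0$ and $x=t(s_0-w/(\kappa u))\omega$.

By the chain rule, $\nabla_{t,x}\Phi$ is a smooth function of $(y,\beta,Dw)$, since the factors $e^\tau$ cancel. This gives (3.3), and $H>\rho_0$ on $\Gamma$ follows from $\rho_+>\rho_0$. Put $J=(H,H\nabla_x\Phi)$ and define
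$$\mathcal F=-e^\tau\kappa^{n+1}\operatorname{div}_{t,x}J,\qquad \mathcal G=\kappa^n\times\text{(left side of (1.3))}.$$
Again by the chain rule, these have the stated form. On $\Sigma_0$, using $\kappa=1$, $\kappa'=0$ and $u=b_0$, we find
$$\partial_s(t,x)=t(0,\nu),\qquad \partial_s\Phi=t(V+\partial_sw).\tag{3.5}$$
Hence (1.2) is equivalent to $\partial_sw=0$.

The derivative of $J$ with respect to $\nabla_{t,x}\Phi$ is $-\mathfrak g$, where
$$\mathfrak g=\frac{H}{c^2(H)}\,(1,\nabla_x\Phi)\otimes(1,\nabla_x\Phi)-H\operatorname{diag}(0,1,\dots,1).\tag{3.6}$$
Near $\Sigma_0$ the change of variables does not involve $w$. So there $(F^{ij})$ is a scalar multiple of the tensor $\mathfrak g$ written in the coordinates $(\tau,y)$. On the piston, $ds$ is proportional to $(-V,\nu)$. If (1.2) holds, then $\mathfrak g\,(-V,\nu)=-H(0,\nu)$, which by (3.5) is proportional to $\partial_s$. This is property (N). ∎

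### §3.2. The linearized problem

**Lemma 3.2.** *The linearizations of $\mathcal F$ and $\mathcal G$ with respect to $w$, at $\beta=0$ and $w=0$, are*
$$Lw=a(\partial_\tau+1)(\partial_\tau+n)w-\operatorname{div}(\mathcal A\nabla w),\qquad Bw=\omega\cdot\mathcal A\nabla w+\alpha(\partial_\tau+n)w,\tag{3.7}$$
*where*
$$a=\frac{\kappa^{n-1}\rho}{c^2-q^2}>0,\qquad \mathcal A=\kappa^{n-1}\rho\Big(I-\frac{q^2}{c^2}\,\omega\otimes\omega\Big)>0,\qquad \alpha=\frac{\kappa(s_0)^{n-1}(\rho_+-\rho_0)}{u(s_0)}>0.$$

**Proof.** By (3.2), the first variation of $\Phi$ at a fixed point $(t,x)$ is
$$\varphi=e^\tau(1-\chi)w+u\cdot e^\tau\chi w/u=e^\tau w.$$
The background satisfies (1.1) identically, so the displacement of the point does not contribute to the variation of $\operatorname{div}_{t,x}J$. This variation is therefore $-\operatorname{div}_{t,x}(\mathfrak g\nabla_{t,x}\varphi)$, with $\mathfrak g$ evaluated on the background.

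In the coordinates $t=e^\tau\kappa$, $x=ty$, we have $dt\,dx=t^{n+1}d\tau\,dy$. By (3.1),
$$t\partial_r=\partial_s-\frac q{c^2-q^2}\partial_\tau,\qquad t(\partial_t+u\partial_r)=\frac{c^2}{c^2-q^2}\partial_\tau-q\partial_s.\tag{3.8}$$
When we insert this in (3.6), the mixed terms cancel:
$$t^{n+1}\,\mathfrak g\nabla_{t,x}\varphi\cdot\nabla_{t,x}\varphi=e^{(n-1)\tau}\big(a\varphi_\tau^2-\mathcal A\nabla\varphi\cdot\nabla\varphi\big).$$
The formula for a divergence in new coordinates now gives
$$e^{2\tau}\kappa^{n+1}\operatorname{div}_{t,x}(\mathfrak g\nabla_{t,x}\varphi)=a\big(\varphi_{\tau\tau}+(n-1)\varphi_\tau\big)-\operatorname{div}(\mathcal A\nabla\varphi)=e^\tau Lw.$$

For the shock, write $\zeta=t(s_0+\xi)$. Up to the angular term, which is quadratic, the left side of (1.3) is
$$\big[H(\partial_r\Phi-r/t)+\rho_0r/t\big]-(H-\rho_0)\,t\partial_t\xi.$$
By (3.8), the variation of the bracket at a fixed point is
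$$\rho\varphi_r+\frac{\rho q}{c^2}(\varphi_t+u\varphi_r)=\frac\rho t\Big(1-\frac{q^2}{c^2}\Big)\varphi_s=\kappa^{-n}\,\omega\cdot\mathcal A\nabla w.$$
On the background the bracket equals $\rho_0s-\rho q$. By (2.2), this vanishes at $s_0$ and has derivative $-n(\rho_+-\rho_0)$ there. The total variation is thus
$$\kappa^{-n}\,\omega\cdot\mathcal A\nabla w-(\rho_+-\rho_0)(\partial_\tau+n)\xi.$$
Since $\xi=-w/(\kappa u)$, this equals $\kappa^{-n}Bw$. ∎

## §4. Weighted energy estimates and linear solvability

For $\eta,\tau_1\in\mathbb R$, put $\lambda=\max(1,\eta)$ and
$$\|f\|^2=\int_{-\infty}^{\tau_1}\!\int_\Omega e^{2\eta(\tau_1-\tau)}|f|^2\,dy\,d\tau,\qquad \langle f\rangle^2=\int_{-\infty}^{\tau_1}\!\int_{\Gamma_0}e^{2\eta(\tau_1-\tau)}|f|^2\,dS\,d\tau.$$
A symmetric matrix $E=(E^{ij}(\tau,y))$ is called *admissible* if it has property (N) and $\|E\|_{C^1(\mathbb R\times\Omega)}\le\delta_0$. The small constant $\delta_0$ is fixed in the next proof. Set
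$$L_E=L+E^{ij}\partial_{ij},\qquad B_E=B-\omega_iE^{ij}\partial_j.$$

### §4.1. The first order estimate

**Theorem 4.1.** *There are $m_*>1$ and $\delta_0,C>0$ with the following property. Let $E$ be admissible and $\eta\ge-m_*$. Let $w\in C^2$ satisfy $\partial_sw=0$ on $\Sigma_0$, and suppose that $e^{-\eta\tau}Dw\to0$ uniformly as $\tau\to-\infty$. Then, for every $\tau_1$,*
$$\lambda\|Dw\|^2+\langle Dw\rangle^2\le C\big(\|L_Ew\|^2+\langle Bw\rangle^2\big).\tag{4.1}$$

**Proof.** Put $\varphi=e^\tau w$. At fixed $\tau$, integration by parts gives, for any multiplier $z$,
$$\begin{aligned}\Lambda(z)&:=\int_\Omega(e^\tau Lw)z+\int_{\Gamma_0}(e^\tau Bw)z\\&=\int_\Omega\Big\{a\big(\varphi_{\tau\tau}+(n-1)\varphi_\tau\big)z+\mathcal A\nabla\varphi\cdot\nabla z\Big\}+\alpha\int_{\Gamma_0}\big(\varphi_\tau+(n-1)\varphi\big)z.\end{aligned}$$

**Step 1. The unperturbed operator.** With a prime denoting $d/d\tau$, we have
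$$\Lambda(\varphi_\tau)=\mathcal E_0'+(n-1)\int_\Omega a\varphi_\tau^2+\alpha\int_{\Gamma_0}\varphi_\tau^2,$$
$$\Lambda(\varphi)=\mathcal E_1'+\int_\Omega\big(\mathcal A\nabla\varphi\cdot\nabla\varphi-a\varphi_\tau^2\big)+(n-1)\alpha\int_{\Gamma_0}\varphi^2,$$
$$\begin{aligned}\Lambda\big((s-b_0)\varphi_s\big)={}&\mathcal E_2'+O\Big(\int_\Omega\big(\varphi_\tau^2+|\nabla\varphi|^2\big)\Big)\\&+(s_0-b_0)\int_{\Gamma_0}\Big\{\tfrac12\mathcal A\nabla\varphi\cdot\nabla\varphi-\tfrac12a\varphi_\tau^2+\alpha\big(\varphi_\tau+(n-1)\varphi\big)\varphi_s\Big\}.\end{aligned}$$
Here
$$\mathcal E_0=\frac12\int_\Omega\big(a\varphi_\tau^2+\mathcal A\nabla\varphi\cdot\nabla\varphi\big)+\frac{(n-1)\alpha}2\int_{\Gamma_0}\varphi^2,$$
$$\mathcal E_1=\int_\Omega a\Big(\varphi\varphi_\tau+\frac{n-1}2\varphi^2\Big)+\frac\alpha2\int_{\Gamma_0}\varphi^2,\qquad \mathcal E_2=\int_\Omega a(s-b_0)\varphi_\tau\varphi_s.$$
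Integration along rays gives $\int_\Omega\varphi^2\le C\int_\Omega|\nabla\varphi|^2+C\int_{\Gamma_0}\varphi^2$. Together with the trace inequality, this shows that $\mathcal E_0$ is comparable to $\int_\Omega|D\varphi|^2$ and that $|\mathcal E_1|+|\mathcal E_2|\le C\mathcal E_0$.

Take the multiplier
$$\mathcal M\varphi=X\varphi+\delta\varphi,\qquad X=\partial_\tau+\delta^2(s-b_0)\partial_s.$$
For small $\delta$, the first identity absorbs the negative term in $\delta$ times the second. These two then control
$$\delta\int_\Omega|D\varphi|^2+\delta\int_{\Gamma_0}(\varphi^2+\varphi_\tau^2).$$
This absorbs the unfavorable terms in $\delta^2$ times the third identity, which in turn supplies $\int_{\Gamma_0}|\nabla\varphi|^2$. Fixing $\delta$ small, we obtain
$$\Lambda(\mathcal M\varphi)\ge\mathcal E'+c_1\Big(\int_\Omega+\int_{\Gamma_0}\Big)|D\varphi|^2,\tag{4.2}$$
where $c_1>0$ and $\mathcal E=\mathcal E_0+\delta\mathcal E_1+\delta^2\mathcal E_2$ is comparable to $\int_\Omega|D\varphi|^2$.

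**Step 2. The perturbation.** Since $E$ is symmetric,
$$e^\tau E^{ij}\partial_{ij}w\cdot\mathcal M\varphi=\partial_i\Big(E^{ij}\partial_j\varphi\,\mathcal M\varphi-\tfrac12X^iE^{jl}\partial_j\varphi\,\partial_l\varphi\Big)+O(\delta_0|D\varphi|^2).$$
The flux through $\Sigma_0$ vanishes. Indeed, $X$ is tangent there, and by (N), $\omega_iE^{ij}\partial_j\varphi$ is a multiple of $\varphi_s=0$. The flux through $\Gamma_0$ and the time component are $O(\delta_0|D\varphi|^2)$. For small $\delta_0$, inequality (4.2) therefore persists with $L_E$ in place of $L$, with $c_1/2$ in place of $c_1$, and with a modified $\mathcal E$ still comparable to $\int_\Omega|D\varphi|^2$.

Put $\tilde{\mathcal E}=e^{-2\tau}\mathcal E$, which is comparable to $\int_\Omega|Dw|^2$. By the Cauchy–Schwarz inequality, there are $m_*>1$ and $c_2>0$ such that
$$\tilde{\mathcal E}'+2m_*\tilde{\mathcal E}+c_2\Big(\int_\Omega+\int_{\Gamma_0}\Big)|Dw|^2\le C\int_\Omega|L_Ew|^2+C\int_{\Gamma_0}|Bw|^2.$$
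Multiplying by $e^{2\eta(\tau_1-\tau)}$ and integrating gives (4.1). ∎

**Corollary 4.2.** *There is $\delta_1>0$ with the following property. Let $E$ be admissible, and let $z\in C^2$ with $Dz$ bounded for $\tau\le0$. If $|L_Ez|\le\delta_1|Dz|$ in $\mathbb R\times\Omega$, $|Bz|\le\delta_1|Dz|$ on $\Gamma_0$, and $\partial_sz=0$ on $\Sigma_0$, then $z=0$.*

**Proof.** Use (4.1) with $\eta=-1$. The norms are finite, and the right side is absorbed by the left. ∎

### §4.2. Solvability

Estimate (4.1) controls all first derivatives on $\Gamma_0$, so the nonlinear part of the shock condition can be treated as a source. We thus need only the following variational problem.

**Lemma 4.3.** *Let $E$ be smooth and admissible, and let $f,g$ be smooth and vanish for $\tau\le\tau_0$. Then the problem*
$$L_Ew=f,\qquad B_Ew=g\ \text{ on }\Gamma_0,\qquad \partial_sw=0\ \text{ on }\Sigma_0$$
*has a solution $w\in C^\infty(\mathbb R\times\Omega)$ that vanishes for $\tau\le\tau_0$.*

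**Proof.** We use Galerkin's method. Let $a^{ij}$ be the principal coefficients of $L_E$. As $\delta_0$ is small, $a^{00}>0$ and $(a^{ij})_{i,j\ge1}$ is negative definite. The conormal derivative $-\omega_ia^{ij}\partial_jw$ equals $B_Ew-\alpha(w_\tau+nw)$ on $\Gamma_0$. By (N), it is a nonzero multiple of $\partial_sw$ on $\Sigma_0$. So, for a smooth vector $\ell$, the weak form of the problem is
$$\begin{aligned}&\int_\Omega\Big\{a^{00}w_{\tau\tau}z+\sum_{i\ge1}a^{0i}(z\,\partial_iw_\tau-w_\tau\partial_iz)-\sum_{i,j\ge1}a^{ij}\partial_jw\,\partial_iz+(\ell\cdot Dw)z\Big\}\\&\qquad+\alpha\int_{\Gamma_0}(w_\tau+nw)z=\int_\Omega fz+\int_{\Gamma_0}gz,\qquad z\in H^1(\Omega).\end{aligned}$$
Restrict $w(\tau)$ and $z$ to increasing finite-dimensional spaces with dense union in $H^1(\Omega)$. The resulting linear ordinary differential systems have smooth solutions $w_N$ that vanish for $\tau\le\tau_0$.

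Differentiate $k$ times in $\tau$, put $W=\partial_\tau^kw_N$, and take $z=W_\tau$. The leading skew term cancels, and the other leading terms produce
$$\frac12\frac d{d\tau}\int_\Omega\Big(a^{00}W_\tau^2-\sum_{i,j\ge1}a^{ij}\partial_iW\partial_jW\Big)+\alpha\int_{\Gamma_0}W_\tau^2.$$
The remaining boundary terms are controlled by the last integral and the trace inequality. The terms containing $\nabla W_\tau$ have the form $\int_\Omega\Pi\cdot\nabla W_\tau$, where $\Pi$ is linear in $D\partial_\tau^lw_N$, $l<k$. We rewrite them as $\frac d{d\tau}\int_\Omega\Pi\cdot\nabla W-\int_\Omega\Pi_\tau\cdot\nabla W$. All other terms involve only the data and $D\partial_\tau^lw_N$, $l\le k$.

Gronwall's inequality and induction on $k$ now bound every $\partial_\tau^kw_N$ in $L^\infty_{\rm loc}(\mathbb R;H^1)$, uniformly in $N$. A subsequence converges weakly to a weak solution $w\in C^\infty(\mathbb R;H^1)$.

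Recall that an $H^1$ solution of a smooth elliptic conormal problem with data in $H^{l-1}(\Omega)\times H^{l-1/2}(\partial\Omega)$, $l\ge1$, belongs to $H^{l+1}(\Omega)$, with the corresponding estimate [12]. Suppose all $\partial_\tau^kw$ are locally bounded in $H^l$. Applying this fact successively to $w,\partial_\tau w,\dots$ shows that they are locally bounded in $H^{l+1}$. Hence $w$ is smooth. ∎

### §4.3. Higher order estimates

Let $E,\mathcal P,\mathcal Q_1,\mathcal Q_2$ be fixed smooth functions of $(y,U)$, defined for small $U$ and vanishing at $U=0$. We evaluate them at $U=(\theta,Dv)$, where $\theta(\tau,y)$ is a smooth vector function. Suppose that $v,w$ are smooth and vanish for very negative $\tau$, that $E$ is admissible, and that
$$L_Ew=f+\mathcal P\cdot Dv,\qquad Bw=g+\mathcal Q_1\cdot Dv+\mathcal Q_2\cdot Dw\ \text{ on }\Gamma_0,\qquad \partial_sw=0\ \text{ on }\Sigma_0.\tag{4.3}$$
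Let $Y^I$ denote a product of $|I|$ fields taken from $\partial_\tau$ and the rotations in $y$. These commute with $L$, $B$ and $\partial_s$. Put
$$\mathcal D_k=\|D^kf\|^2+\sum_{|I|\le k}\langle Y^Ig\rangle^2.$$

**Theorem 4.4.** *There is $\delta_2>0$ such that, for all $k\ge8$ and $M\ge1$, there are constants $K_1,K_2$, independent of $\eta\ge-m_*$ and $\tau_1$, with the following property. Suppose that, for $\tau\le\tau_1$,*
$$|\theta|+|Dv|+|Dw|\le\delta_2,\qquad |D^k\theta|+|D^{[k/2]+2}v|+|D^{[k/2]+2}w|\le\mu\le M,\tag{4.4}$$
*and that $\lambda\ge K_2\mu^2$. Then*
$$N_k(w)\le\tfrac12N_k(v)+K_2\lambda\mathcal D_k,\quad\text{where}\quad N_k(w)=\frac\lambda{K_1}\|D^{k+1}w\|^2+\sum_{|I|\le k}\langle DY^Iw\rangle^2.\tag{4.5}$$

**Proof.** In this proof $K$ may depend on $k$ and $M$, while $C$ does not.

**Step 1. Tangential derivatives.** Apply $l\le k$ derivatives to $E^{ij}\partial_{ij}w$ or to $\mathcal P\cdot Dv$. The coefficients and their $y$-derivatives are $O(|U|)$. So each resulting term is bounded by a product of at least two derivatives of $\theta,v,w$, at least one of which is a derivative of $v$ or $w$. At most one factor receives more than $k/2$ of the $l$ derivatives. By (4.4), every term except the one in which all derivatives fall on $\partial_{ij}w$ is at most
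$$K\mu\big(|D^{l+1}v|+|D^{l+1}w|\big).\tag{4.6}$$
Therefore, for $|I|\le k$,
$$|L_EY^Iw-Y^If|\le K\mu\big(|D^{k+1}v|+|D^{k+1}w|\big).$$

In the boundary condition, derivatives of order $|I|+1$ arise only when all of $Y^I$ falls on a single $Dv$ or $Dw$. The coefficients of these terms do not depend on $I$ and are $O(\delta_2)$. Thus, on $\Gamma_0$,
$$|BY^Iw-Y^Ig|\le C\delta_2\big(|DY^Iv|+|DY^Iw|\big)+K\mu\big(|D^kv|+|D^kw|\big).$$
Apply (4.1) to each $Y^Iw$, and use the trace inequality $\langle D^kz\rangle\le K\|D^{k+1}z\|$. For $\delta_2$ small, independently of $k$ and $M$, we get
$$\begin{aligned}\sum_{|I|\le k}\big(\lambda\|DY^Iw\|^2+\langle DY^Iw\rangle^2\big)\le{}&\frac14\sum_{|I|\le k}\langle DY^Iv\rangle^2+K\mathcal D_k\\&+K\mu^2\big(\|D^{k+1}v\|^2+\|D^{k+1}w\|^2\big).\end{aligned}\tag{4.7}$$

**Step 2. Normal derivatives.** The coefficient of $\partial_s^2$ in $L_E$ is bounded away from zero. Apply $\partial_s^iY^I$ to the equation, with $i+|I|\le k-1$. This expresses $\partial_s^{i+2}Y^Iw$ through derivatives of $w$ of the same order with fewer $\partial_s$, derivatives of lower order, derivatives of $f$, and terms bounded by (4.6) with $l=i+|I|$. Induction on the order and on $i$ gives
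$$|D^{k+1}w|\le K\Big(\sum_{|I|\le k}|DY^Iw|+\mu|D^kv|+|D^kf|\Big).$$
For $\eta\ge1$ and $z$ vanishing for very negative $\tau$, integration by parts gives $\eta\|z\|\le\|\partial_\tau z\|$. Hence $\lambda\|D^kv\|^2\le\|D^{k+1}v\|^2$ for every $\eta$. So, for a suitable $K_1$,
$$\frac\lambda{K_1}\|D^{k+1}w\|^2\le\lambda\sum_{|I|\le k}\|DY^Iw\|^2+\mu^2\|D^{k+1}v\|^2+\lambda\mathcal D_k.$$
Combine this with (4.7). If $\lambda\ge K_2\mu^2$ with $K_2$ large, then $N_k(w)\le\frac14N_k(v)+\frac14N_k(w)+K\lambda\mathcal D_k$, which implies (4.5). ∎

## §5. Proof of Theorem 1.1

### §5.1. An approximate solution at the tip

This subsection is needed only for $C^\infty$ regularity. With $w_a=0$, Steps 1 and 2 of §5.2 already give a global $C^5$ solution.

We use two facts from Schauder theory ([1], [8, §6.7]). A smooth elliptic operator of second order on $\Omega$, with smooth first order boundary operators transversal to $\partial\Omega$, is Fredholm of index zero from $C^{k+2,1/2}(\Omega)$ to $C^{k,1/2}(\Omega)\times C^{k+1,1/2}(\partial\Omega)$. Also, $C^{3,1/2}$ solutions of smooth linear or nonlinear problems of this type are $C^\infty$.

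Put $T=e^\tau$, so that $\partial_\tau=T\partial_T$. Fix a smooth function $\psi(T)$ equal to $1$ near $0$ and to $0$ for $T\ge1$.

**Lemma 5.1.** *For small $\varepsilon$ there is a function $w_a$, smooth in $(T,y)\in[0,\infty)\times\Omega$, such that*
$$\partial_sw_a=0\ \text{ on }\Sigma_0,\qquad w_a=0\ \text{ for }T\ge1,\qquad |D^{10}w_a|\le C\varepsilon,$$
*and such that $\mathcal F(w_a)$ and $\mathcal G(w_a)$ vanish to infinite order at $T=0$.*

**Proof.** The function $\beta$ is smooth in $(T,y)$ up to $T=0$. Its value $\beta^0$ there corresponds to the conical piston $r=tb(0,\omega)$.

On functions independent of $\tau$, the triple $(L,B,\partial_s|_{\Sigma_0})$ is an elliptic problem of the above type. It is injective by Corollary 4.2, and hence invertible. The implicit function theorem gives a solution $w_0(y)$ of (3.4) with $\beta=\beta^0$ and $\|w_0\|_{C^{10,1/2}}\le C\varepsilon$. By elliptic regularity, $w_0$ is smooth.

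Let $(L^*,B^*)$ be the linearization of $(\mathcal F,\mathcal G)$ at $(\beta^0,w_0)$. Its coefficients do not depend on $\tau$. By Lemmas 3.1 and 3.2, it differs from $(L_E,B)$, for some admissible $E$, by first order operators with coefficients $O(\varepsilon)$. For each $l\ge1$, the map
$$z(y)\mapsto\big(T^{-l}L^*(T^lz),\ T^{-l}B^*(T^lz),\ \partial_sz|_{\Sigma_0}\big)$$
is again an elliptic problem of the above type. Corollary 4.2, applied to $T^lz$, shows that it is injective, and hence invertible.

Adding $T^lw_l(y)$ to $w_0+\dots+T^{l-1}w_{l-1}$ changes $(\mathcal F,\mathcal G)$ by $(L^*,B^*)(T^lw_l)+O(T^{l+1})$. We can therefore choose smooth $w_1,w_2,\dots$, with $\partial_sw_l=0$ on $\Sigma_0$, that remove the Taylor coefficients of the error one at a time. As in Borel's lemma, set
$$w_a=\psi(T)w_0+\sum_{l\ge1}\psi(R_lT)\,T^lw_l.$$
For fixed $l$, $D^{10}$ of the $l$-th term is $O(R_l^{-l})$. Choose $R_l\ge1$ so large that this is at most $2^{-l}\varepsilon$ and that the series converges in $C^\infty$ in the variables $(T,y)$. ∎

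### §5.2. The iteration scheme and global existence

Put $\theta=(\beta,D^2w_a)$, $f=-\mathcal F(w_a)$ and $g=-\mathcal G(w_a)$. Then $|D^8\theta|\le C\varepsilon$, and $f,g$ are smooth functions of $(y,\theta)$ that vanish at $\theta=0$. Let
$$E^{ij}=F^{ij}(y,\beta,Dw_a+Dv)-F^{ij}(y,0,0).$$
By Lemma 3.2 and Taylor's formula,
$$\mathcal F(w_a+v)=L_Ev-\mathcal P\cdot Dv-f,\qquad \mathcal G(w_a+v)=B_Ev-\mathcal Q_1\cdot Dv-g,$$
where $E,\mathcal P,\mathcal Q_1$ are smooth functions of $(y,\theta,Dv)$ that vanish at $(\theta,Dv)=0$. By Lemma 3.1, $E$ is admissible whenever $\partial_sv=0$ on $\Sigma_0$ and $\varepsilon+\sup|D^2v|$ is small.

Let $\chi_j(\tau)=1-\psi(e^{\tau+j})$. This function vanishes for very negative $\tau$ and equals $1$ for $\tau\ge-j$. Starting from $v_0=0$, use Lemma 4.3 to solve
$$\begin{cases}
L_Ev_{j+1}=\chi_jf+\mathcal P\cdot Dv_j&\text{in }\mathbb R\times\Omega,\\
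B_Ev_{j+1}=\chi_jg+\mathcal Q_1\cdot Dv_j&\text{on }\mathbb R\times\Gamma_0,\\
\partial_sv_{j+1}=0&\text{on }\mathbb R\times\Sigma_0,
\end{cases}\tag{5.1}$$
with all coefficients evaluated at $(\theta,Dv_j)$. Step 1 shows that $E$ stays admissible. Each iterate is then smooth and vanishes for very negative $\tau$. The system has the form (4.3), with sources $\chi_jf,\chi_jg$ and with $\mathcal Q_2\cdot Dw=(B-B_E)w$.

**Step 1. A uniform bound.** Take $k=8$, $M=1$ and $\eta=-m_*$, so that $\lambda=1$. Define $\Theta\ge0$ by
$$\Theta(\tau_1)^2=\int_{-\infty}^{\tau_1}e^{-2m_*(\tau_1-\tau)}\sup_\Omega|D^8\theta(\tau,\cdot)|^2\,d\tau\le C\varepsilon^2.\tag{5.2}$$
Fix $C_*$ such that $K_2\mathcal D_8\le\frac12C_*\Theta(\tau_1)^2$ for all $j$ and $\tau_1$. We claim that
$$N_8(v_j)\le C_*\Theta(\tau_1)^2\qquad\text{for all }j\text{ and }\tau_1.\tag{5.3}$$
The cylinder $[\tau_1-1,\tau_1]\times\Omega$ has dimension at most $4$, so $H^9\subset C^6$ there. Hence (5.3) implies
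$$|D^6v_j(\tau_1,\cdot)|\le C\Theta(\tau_1)\le C\varepsilon.\tag{5.4}$$

Fix $\mu=\min(1,\delta_2,K_2^{-1/2})$. Take $\varepsilon$ so small that $|D^8\theta|$ and the right side of (5.4) are at most $\mu/4$, and that (5.4) makes $E$ admissible. Assume (5.3) for $v_j$. As long as $|D^6v_{j+1}|\le\mu/2$ for $\tau\le\tau_1$, Theorem 4.4 gives (5.3) for $v_{j+1}$ up to time $\tau_1$. Then (5.4) improves the bound to $\mu/4$. Since $v_{j+1}$ vanishes for very negative $\tau$, continuity in $\tau_1$ proves the claim.

**Step 2. Convergence.** Let $z_j=v_{j+1}-v_j$, and evaluate $E$ at $v_j$. Subtracting consecutive systems and using (5.4), we find for $j\ge1$
$$|L_Ez_j|\le C\varepsilon|Dz_{j-1}|+C|\chi_j-\chi_{j-1}|,$$
$$|Bz_j|\le C\varepsilon\big(|Dz_j|+|Dz_{j-1}|\big)+C|\chi_j-\chi_{j-1}|\quad\text{on }\Gamma_0.$$
Take $\eta=-1$ and put $d_j=\|Dz_j\|+\langle Dz_j\rangle$. For small $\varepsilon$, (4.1) gives $d_j\le\frac12d_{j-1}+Ce^{-j-\tau_1}$. Thus $\sum d_j<\infty$ for every $\tau_1$. So $v_j$ converges in $L^2_{\rm loc}$ and, by (5.4), in $C^5_{\rm loc}$. If $v$ is the limit, then $w=w_a+v$ solves (3.4), and
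$$|D^5v(\tau,\cdot)|\le C\Theta(\tau).\tag{5.5}$$
Lemma 3.1 now gives a global solution of (1.1)–(1.4) with $\mathcal R\le C\varepsilon$.

**Step 3. Smoothness.** Fix $\tau_1$ and $k\ge9$. Suppose that $D^{k-3}v_j$ is bounded for $\tau\le\tau_1$, uniformly in $j$. By (5.4), this is true for $k=9$. Since $[k/2]+2\le k-3$, condition (4.4) holds with some finite $\mu=M$ independent of $j$. Theorem 4.4 then applies for all large $\eta$, with no further restriction on $\varepsilon$.

By Lemma 5.1, $\mathcal D_k$ is bounded uniformly in $j$ for each such $\eta$. So (4.5) gives $\sup_jN_k(v_j)<\infty$. By Sobolev's inequality,
$$|D^{k-2}v_j|\le C(k,\eta,\tau_1,b)\,e^{\eta\tau}\qquad\text{for }\tau\le\tau_1.$$
This continues the induction on $k$. Hence $v$ is smooth, and all its derivatives are $O(T^\eta)$ as $T\to0$, for every $\eta$. Thus $w$ is smooth in $(T,y)$ up to $T=0$. By (3.2), the map $(T,y)\mapsto(t,x/t)$ is a diffeomorphism up to $T=0$, and the regularity stated in (i) follows.

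**Step 4. Uniqueness.** Let $(\Phi,\zeta)$ be any solution in the class described in (i). Extend $(\Phi-\hat\Phi)/t$, with small $C^2$ norm, to values of $x/t$ in a fixed neighborhood of $\Omega$. Substitute the first two lines of (3.2) into the left side of the third, and divide by $e^\tau$. At each $(\tau,y)$ this is a scalar equation for $w$, whose derivative with respect to $w$ is close to $-1$. The implicit function theorem gives a solution $\tilde w$ with small $C^2$ norm.

The image of $\Sigma_0$ is the piston. The image of $\Gamma_0$ is the given shock, because $\Phi=0$ there and $\partial_r\Phi>0$. So $\tilde w$ solves (3.4). The difference $w-\tilde w$ satisfies the hypotheses of Corollary 4.2 with $E^{ij}=F^{ij}(y,\beta,Dw)-F^{ij}(y,0,0)$. Hence $\tilde w=w$, and (i) is proved.

### §5.3. Decay

Suppose that, for some $m\in(0,1]$ and $K\ge\varepsilon$,
$$|D^{11}(b-b_0)|\le K(1+e^\tau)^{-m}.\tag{5.6}$$
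Since $w_a=0$ for $\tau\ge0$, we have $|D^8\theta|\le CK(1+e^\tau)^{-m}$. Since $m\le1<m_*$, (5.2) gives $\Theta(\tau)\le CK(1+e^\tau)^{-m}$. As $t$ is comparable to $e^\tau$, (3.3) and (5.5) yield
$$\mathcal R(t)\le CK(1+t)^{-m}.\tag{5.7}$$
Under the hypothesis of (ii), (5.6) holds with $K=C\varepsilon$. This proves (ii).

For (iii), assume first that $\sup_\omega|b-b_0|=O(t^{-m_0})$ for every $m_0<m$. On the cylinders $[\tau,\tau+1]\times\Omega$ we have, for $N>11$, the interpolation inequality
$$\|b-b_0\|_{C^{11}}\le C_N\|b-b_0\|_{C^0}^{1-11/N}\|b-b_0\|_{C^N}^{11/N}.$$
By (1.5), the last factor is bounded uniformly in $\tau$. Taking $N$ large, we obtain (5.6), and hence (5.7), with any positive exponent smaller than $m$.

Conversely, for any solution, (1.2) gives
$$t\partial_tb+q(b)=O(\mathcal R(t)).$$
Since $q(b_0)=0$ and $q'>1$ near $b_0$, it follows that $\partial_t\big(t|b-b_0|\big)\le C\mathcal R(t)$ almost everywhere. Therefore
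$$\sup_\omega|b-b_0|\le\frac Ct\Big(1+\int_1^t\mathcal R(t')\,dt'\Big),\qquad t\ge1.$$
If $\mathcal R=O(t^{-m_0})$ with $m_0<1$, the right side is $O(t^{-m_0})$. This proves (iii) and completes the proof of Theorem 1.1. ∎
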